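\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Rad}{Rad}
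\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Overgroups of unipotent radicals in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the subgroup schemes of a reductive group in characteristic $p>2$ that contain the unipotent radical of an arbitrary smooth parabolic subgroup $Q$. Horospherical subgroups are the case where $Q$ is a Borel subgroup. For every $p$, we determine exactly when all these subgroups are normalized by the radical of $Q$.
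\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article extends the structure theory of horospherical subgroups in positive characteristic to all subgroup schemes that contain the unipotent radical of a smooth parabolic subgroup.

Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, and let $B=T\ltimes U$ be a Borel subgroup. Subgroups, including parabolic ones, need not be smooth. A subgroup is \emph{horospherical} if it contains a conjugate of $U$, and \emph{strongly horospherical} if moreover its normalizer is parabolic. In characteristic $0$ the two notions agree \cite[Proposition~2.2]{Pas08}, whereas for $p=2$ an example of Knop \cite{Knop} separates them. The main theorem of Maccan and Terpereau \cite[Theorem~1.2]{MT} asserts that they agree for $p\geq3$. Equivalently, it asserts that $B$ normalizes every subgroup containing $U$.

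We replace $B$ by any smooth parabolic subgroup $Q=L\ltimes V$ containing $B$, and only assume that a subgroup $H$ contains $V=R_u(Q)$. Let $\Sigma$ be the set of simple roots that are not roots of $L$. Since $H$ can be the preimage of any subgroup of $L$, it need not be spherical, and its normalizer need not be parabolic. There are, however, two natural forms of the statement which make sense for every $Q$:
\begin{itemize}
\item $H$ is normalized by the radical $\Rad(Q)$ (note that $\Rad(B)=B$);
\item the normal closure $V^H$ of $V$ in $H$ has a parabolic normalizer.
\end{itemize}
We prove both for $p\geq5$. Characteristic $3$ behaves differently, already for $Q=B$.

\begin{example}\label{ex: SL3}
Let $p=3$ and $G=\SL_3$. The space
\[
\fe=\{(a_{ij})\in\mathfrak{sl}_3 \mid a_{31}=0,\ a_{21}=a_{32}\}
\]
is a Lie subalgebra which is not $T$-stable. Its normalizer in $G$ contains $U$ and has Lie algebra $\fe$ (Lemma~\ref{lem: exotic normalizer}). This subgroup is thus horospherical but not strongly horospherical, so \cite[Theorem~1.2]{MT} does not hold as stated for $p=3$. The proof of \cite[Proposition~3.8]{MT} inverts a Cartan matrix, and that of $A_2$ is singular modulo $3$.
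\end{example}

Our first result gives the exact range of validity.

\begin{theorem}[Theorem~\ref{th: radical}]\label{th: A}
Assume that $Q\neq G$. Every subgroup of $G$ containing $V$ is normalized by $\Rad(Q)$ if and only if either $p\geq5$, or $p=3$ and no root of $\Sigma$ belongs to a subdiagram of type $A_2$ of the Dynkin diagram.
\end{theorem}

It follows from a structure theorem that holds in every odd characteristic. For $p=3$, Example~\ref{ex: SL3} has two analogues, in types $C_3$ and $F_4$, which are not horospherical. We call these three subgroups \emph{exotic}. A \emph{quasi-parabolic} subgroup is the preimage of a product of exotic subgroups under a surjection from a parabolic subgroup onto a product of simple groups (Definition~\ref{def: quasi}). For $p\geq5$ it is just a parabolic subgroup, and for $p=3$ an explicit list is given in Proposition~\ref{prop: explicit}.

\begin{theorem}[Theorem~\ref{th: structure}]\label{th: B}
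Assume that $p\geq3$. Let $H$ be a subgroup of $G$ containing $V$. Then $E:=N_G(V^H)$ is quasi-parabolic, and $E=V^H\cdot(E\cap L)$. In particular, $E$ is parabolic if $p\geq5$.
\end{theorem}

Thus $H$ is the preimage in $E$ of a subgroup of $E/V^H$. For $p\geq5$, the parabolic subgroups $P_r\supset B$ are indexed by the functions $r\colon\Delta\to\N\cup\{\infty\}$ on the set of simple roots (Section~\ref{sec: facts}). Call $r$ \emph{admissible} if every $\beta\in\Delta$ with $r(\beta)<\infty$ is joined to $\Sigma$ by a path in the Dynkin diagram, possibly of length $0$, whose other vertices $\alpha$ all satisfy $r(\alpha)>r(\beta)$.

\begin{corollary}[Corollary~\ref{cor: classification}]\label{cor: C}
Assume that $p\geq5$. The conjugacy classes of subgroups of $G$ containing a conjugate of $V$ correspond bijectively to the pairs consisting of an admissible function $r$ and a conjugacy class of subgroups of the smooth connected group $\Gamma_r=P_r/V^{P_r}$.
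\end{corollary}

If $Q=B$, then every $r$ is admissible and $\Gamma_r$ is a torus, and we recover \cite[Corollary~1.3]{MT} for $p\geq5$. In general the second datum cannot be simplified, because $L$ is one of the groups $\Gamma_r$.

\begin{remark}
Theorem~\ref{th: B} and the positive part of Theorem~\ref{th: A} hold over any field of characteristic $p$ (Remark~\ref{rk: fields}). For $p=3$ we do not remove the repetitions from the resulting list of subgroups. For $p=2$ we prove that the normalizer property fails for every $Q\neq G$, but we give no classification. In that case examples of the exotic kind occur in unbounded rank (Example~\ref{ex: p=2}).
\end{remark}

Overgroups of unipotent radicals in abstract groups of Lie type were studied by Timmesfeld \cite{Tim}, and Theorem~\ref{th: B} has the shape of the sandwich theorems for Chevalley groups over rings (see e.g.\ \cite{SS}). As in \cite{MT}, we first study Lie algebras and then divide by Frobenius kernels. Our argument for Lie algebras is different: we degenerate a subalgebra to a $B$-stable one and control the deformation by $1$-cocycles, in the spirit of Richardson's rigidity theorem \cite{Ric}. Its outcome is akin to the correspondence between inner ideals and shadows in buildings \cite{Fau,Coh}. Non-classical maximal subalgebras in small characteristic are studied in \cite{Pre,Pur}, and we claim no novelty for the Lie algebras of the three exotic subgroups. What matters here is that they are the only exceptions.

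\subsection{Outline of the article}
Section~\ref{sec: parabolic} collects general facts. The exotic subgroups are constructed in Section~\ref{sec: exotic}. Section~\ref{sec: Lie} treats Lie subalgebras containing $\Lie(V)$ and is the core of the proof. The results above are deduced in Section~\ref{sec: main}.

\subsection{Notation and setting}
The base field $\K$ is algebraically closed of characteristic $p>0$. Subgroups are closed subgroup schemes. Images, preimages and normalizers are scheme-theoretic, and $E=H\cdot H'$ means that $H\times H'\to E$ is an epimorphism of fppf sheaves. We write $H^\circ$ for the identity component of $H$. Conjugation is by $\K$-points. We denote by $F\colon G\to G$ the Frobenius endomorphism of the split $\mathbf{F}_p$-form given by $(B,T)$, and by ${}_1G$ its kernel.

Let $\Phi\supset\Phi^+\supset\Delta$ be the roots, positive roots and simple roots, numbered as in \cite{Bou}. In the simply laced case all roots are called long. The root subgroups are $U_\gamma=u_\gamma(\mathbf{G}_a)$. We use a Chevalley basis $e_\gamma$, and put $f_\gamma=e_{-\gamma}$ and $h_\gamma=[e_\gamma,f_\gamma]$. For $J\subset\Delta$, let $P_J\supset B$ be the smooth parabolic subgroup whose Levi subgroup has the root system $\Phi_J$ with basis $J$. Let $S_J$ be the derived group of that Levi subgroup, and let $J^\perp$ be the set of simple roots orthogonal to $J$. We put $P^\alpha=P_{\Delta\setminus\{\alpha\}}$. The Lie algebras of $G,B,U,Q,L,V,P_J,S_J,\dots$ are denoted by the corresponding gothic letters.

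We fix $Q=P_{\Delta\setminus\Sigma}=L\ltimes V$ with $T\subset L$, and let $V^-$ be the opposite unipotent radical. The \emph{degree} of a root is the sum of its coefficients on $\Sigma$. This gives a grading $\g=\bigoplus\g_i$, with $\fl=\g_0$ and $\fv=\g_{>0}$. Finally, $\lambda$ is a cocharacter of $T$ whose pairing with the roots is a positive multiple of the degree.

\section{Parabolic subgroups and their unipotent radicals}\label{sec: parabolic}

\subsection{Known results}\label{sec: facts}
We use the following facts.
\begin{enumerate}[label=\rm{(F\arabic*)}]
\item\label{F1} The map $J\mapsto\Lie(J)$ is a bijection from the subgroups of ${}_1G$ to the restricted subalgebras of $\g$. Such a subgroup $J$ lies in a subgroup $H$ of $G$ as soon as $\Lie(J)\subset\Lie(H)$. See \cite[II, \S7, no.~4]{DG}.
\item\label{F2} If a subgroup $H$ is normalized by $\lambda$, then $H\cap V$ and $H\cap V^-$ are connected, and the multiplication $(H\cap V^-)\times(H\cap Q)\to H$ is an open immersion. See \cite[Proposition~2.1.8]{CGP}.
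\item\label{F3} A parabolic subgroup $P\supset B$ is generated by $P_\red$ and the groups $P\cap U_{-\gamma}$, $\gamma\in\Phi^+$. Modulo the center, it is a product of parabolic subgroups of the simple factors. If $p\geq5$, or if $p=3$ and there is no factor of type $G_2$, then $P$ equals
\[
P_r:=\bigcap_{r(\alpha)<\infty}(F^{r(\alpha)})^{-1}(P^\alpha)
\]
for a unique $r\colon\Delta\to\N\cup\{\infty\}$. The height of $P_r\cap U_{-\gamma}$ is $\varphi_r(\gamma):=\min_{\alpha\in\Supp(\gamma)}r(\alpha)$. See \cite{Wen,Mac1,Mac2}, or the summary in \cite[Section~2]{MT}.
\end{enumerate}
Fact~\ref{F3} is needed only in Section~\ref{sec: classification}.

\subsection{Subgroups containing \texorpdfstring{$V$}{V}}

\begin{lemma}\label{lem: Frattini}
\leavevmode
\begin{enumerate}
\item A Borel subgroup containing $V$ lies in $Q$. Hence a parabolic subgroup containing $V$ is $L$-conjugate to one containing $B$. A smooth parabolic subgroup contains $V$ as soon as its Lie algebra contains $\fv$.
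\item If a subgroup $H$ contains $V$ and $gVg^{-1}$, where $g\in G(\K)$, then $g\in H^\circ(\K)Q(\K)$. In particular, $H=H^\circ\cdot(H\cap Q)$ whenever $H\supset V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Bruhat decomposition, any smooth parabolic subgroup has a $B$-conjugate containing $T$. The first and last assertions are then read off from the roots. The second follows because the Borel subgroups of $Q$ are $L$-conjugate.

(2) For some $h\in H^\circ(\K)$, the groups $V$ and $hgV(hg)^{-1}$ lie in a common Borel subgroup of $H^\circ_\red$, hence in a common Borel subgroup of $G$. By (1), the latter lies in $Q$ and in $hgQ(hg)^{-1}$. Therefore $hg\in Q(\K)$.
\end{proof}

For $H\supset V$, we denote by $V^H$ the smallest normal subgroup of $H$ containing $V$. It is connected.

\begin{lemma}\label{lem: closure}
If $V\subset H\subset E$ and $E=H\cdot(E\cap Q)$, then $V^E=V^H$. In particular, $V^H=V^{H^\circ}$.
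\end{lemma}

\begin{proof}
Since $Q$ normalizes $V$, we have $gV_Rg^{-1}\subset(V^H)_R$ for every $\K$-algebra $R$ and every $g\in E(R)$. So $V$ lies in the kernel of the action of $E$ on $E/V^H$. This kernel is normal in $E$ and contained in $V^H$, whence $V^E\subset V^H$. The other inclusion is clear.
\end{proof}

\section{Exotic and quasi-parabolic subgroups for \texorpdfstring{$p=3$}{p=3}}\label{sec: exotic}

Until Definition~\ref{def: quasi}, we assume that $p=3$ and that $G$ is simply connected of type $A_2$, $C_3$ or $F_4$. Define $\Sigma_*\subset\Delta$ and two roots $a,b$ as follows.
\[
\begin{array}{c|c|c|c}
G&\Sigma_*&a&b\\ \hline
A_2&\{\alpha_1,\alpha_2\}&\alpha_1&\alpha_2\\
C_3&\{\alpha_2\}&\alpha_2&\alpha_1+\alpha_2+\alpha_3\\
F_4&\{\alpha_4\}&\alpha_4&\alpha_1+2\alpha_2+3\alpha_3+\alpha_4
\end{array}
\]
The root $\theta=a+b$ is the highest root in type $A_2$, and the highest short root otherwise. Let $Q_*=L_*\ltimes V_*$ be the parabolic subgroup attached to $\Sigma_*$. In this section degrees and $\lambda$ refer to $\Sigma_*$, so that $\deg\gamma=\pair{\gamma}{\theta}$.

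The groups $U_{\pm a},U_{\pm b}$ generate a copy of $\SL_3$. In terms of matrix units we may take $f_a=E_{21}$ and $f_b=E_{32}$. Put
\[
X=f_a+f_b,\qquad \fe=\K X\oplus\{z\in\g_0\mid[z,X]\in\K X\}\oplus\fv_*,\qquad E_*=N_G(\fe).
\]
We have $X^{[3]}=0$. Let $\exp(tX)=1+tX+t^2X^2/2\in\SL_3$, and let $A=\{\exp(tX)\mid t^3=0\}$. This is the subgroup of ${}_1G$ with Lie algebra $\K X$.

\begin{lemma}
The space $\fe$ is a Lie subalgebra of $\g$.
\end{lemma}

\begin{proof}
It suffices to show that $(\ad X)^2e_\eta\in\K X$ for each root $\eta$ of degree $1$. For $\eta=a$ we get $[h_a,X]=-2f_a+f_b=X$, and $\eta=b$ is symmetric.

For any other $\eta$, the type is $C_3$ or $F_4$, and $\eta$ is short because $\pair{\eta}{\theta}$ is odd. The integers $\pair{\eta}{a}$ and $\pair{\eta}{b}$ lie in $\{0,\pm1\}$ and have sum $1$. By symmetry, assume that they are $1$ and $0$ respectively. In these two root systems, the sum of two orthogonal short roots is a long root. So $\eta+b$ is a long root orthogonal to $a$, and $[X,e_{\eta+b}]$ is a nonzero multiple of $e_\eta$. As $(\ad X)^3=0$, we get $(\ad X)^2e_\eta=0$.
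\end{proof}

\begin{lemma}\label{lem: exotic normalizer}
Let $\h$ be a subalgebra with $\fv_*+\K X\subset\h\subset\fe$, and let $N=N_G(\h)$. Then
\[
V_*\subset N=A\cdot(N\cap Q_*)\subset E_*.
\]
Moreover, $\Lie(E_*)=\fe$, and $E_*$ is not parabolic.
\end{lemma}

\begin{proof}
The algebra $\h$ is graded. It contains $h_a=[e_a,X]$, $h_b=[e_b,X]$ and $h_\theta=h_a+h_b$. For $z\in\h$ and $\deg\eta>0$, we have $\Ad(u_\eta(t))z\equiv z+t[e_\eta,z]$ modulo $\fv_*$. Hence $V_*\subset N$. Also $A\subset N$ by \ref{F1}.

We claim that $N\cap V_*^-=A$. Let $g$ be an $R$-point of $N\cap V_*^-$. The element $\Ad(g)h_\theta-h_\theta$ of $\h\otimes R$ has only components of negative degree, so for some $t\in R$ we have
\[
\Ad(g)h_\theta=h_\theta+tX=\Ad(\exp(tX))h_\theta .
\]
The centralizer of $h_\theta$ in $V_*^-$ is connected by \ref{F2} and has zero Lie algebra. Thus it is trivial, and $g=\exp(tX)$. The component of degree $-1$ of $\Ad(g)E_{13}$ is $\frac{t^3}{2}(E_{21}-E_{32})$. It must lie in $RX$, so $t^3=0$. This proves the claim.

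The homogeneous scheme $N/(N\cap Q_*)$ is connected by Lemma~\ref{lem: Frattini}, and by \ref{F2} it contains the one-point scheme $A$ as an open subscheme. Hence the multiplication $A\times(N\cap Q_*)\to N$ is an isomorphism. The group $N\cap L_*$ stabilizes $\h\cap\g_{-1}=\K X$, so it normalizes $\fe$. So do $A$ and $V_*$, whence $N\subset E_*$. For $\h=\fe$, this decomposition gives $\Lie(E_*)=\fe$.

If $E_*$ were parabolic, it would contain a Borel subgroup of $Q_*$. Then $\K X$ would be $L_*$-conjugate to $\K f_\alpha$ for some $\alpha\in\Sigma_*$. This is absurd in type $A_2$, where $L_*=T$. In the other types $\alpha=a$, and $f_a$ kills the highest root vector, which lies in $\g_2$. But $\ad X$ is injective on $\g_2$. Indeed, the roots of degree $2$ other than $\theta$ pair with $(a^\vee,b^\vee)$ as $(2,0)$ or $(0,2)$. Their root vectors are sent to distinct root vectors with pairings $(0,1)$ or $(1,0)$, while $[X,e_\theta]$ is a nonzero combination of $e_a$ and $e_b$.
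\end{proof}

The group $E_*$ contains the center of $G$. Up to conjugacy, it does not depend on the choices made.

\begin{definition}\label{def: quasi}
Let $p=3$. An \emph{exotic} subgroup of an adjoint group of type $A_2$, $C_3$ or $F_4$ is a conjugate of the image of $E_*$. A subgroup of a reductive group $G$ is \emph{quasi-parabolic} if it has the form
\[
\pi^{-1}(E_1\times\dots\times E_s),\qquad s\geq0,
\]
where $P\subset G$ is parabolic, $\pi\colon P\to G_1\times\dots\times G_s$ is a surjective homomorphism onto a product of adjoint groups of these types, and each $E_i\subset G_i$ is exotic. For $p\geq5$, quasi-parabolic means parabolic.
\end{definition}

\section{Most Lie subalgebras containing \texorpdfstring{$\Lie(V)$}{Lie(V)} lie in a parabolic subalgebra}\label{sec: Lie}

In this section $G$ is simple and simply connected, $p\geq3$ and $\Sigma\neq\emptyset$. Until Section~\ref{sec: G2}, we exclude type $G_2$ in characteristic $3$. All nonzero Cartan integers and structure constants are then invertible in $\K$, which we use without further mention. Our aim is the following statement.

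\begin{proposition}\label{prop: key}
Let $\h\subsetneq\g$ be a Lie subalgebra containing $\fv$. Then one of the following holds.
\begin{enumerate}
\item $N_G(\h)^\circ$ lies in a proper smooth parabolic subgroup of $G$.
\item We have $p=3$, the type is $A_2$, $C_3$ or $F_4$, $\Sigma\subset\Sigma_*$, and $\fv_*+\K X\subset\Ad(g)\h\subset\fe$ for some $g\in L(\K)$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries on roots}

\begin{lemma}\label{lem: roots}
Let $I\subset\Delta$ be connected.
\begin{enumerate}
\item An ideal of $\fs_I$ containing a root vector equals $\fs_I$.
\item The space of $\fv$-invariants $(\g/\fq)^{\fv}$ is the image of $\g_{-1}$.
\item Let $\Sigma=\{\alpha\}\subset I$, $\fp=\fp_{I\cup I^\perp}$ and $\Psi=\Phi^+\setminus\Phi_{I\cup I^\perp}$. Every $\delta\in\Psi$ of positive degree is a sum $\eta+\zeta$ of roots with $\deg\eta>0$ and $\zeta\in\Psi$. The space $(\g/\fp)^{\fv}$ is spanned by the $f_\zeta$ with $\zeta\in\Psi$ of degree $0$. For each of the latter, $\pair{\zeta}{\gamma}<0$ for some $\gamma\in I$.
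\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the ideal contains $e_\gamma$, it contains $h_\gamma$, hence all $e_{\gamma'}$ with $\pair{\gamma'}{\gamma}\neq0$. We conclude by irreducibility of $\Phi_I$.

(2) The simple root vectors generate $\fu$, so $\g_1$ generates $\fv$. Thus for a root $\delta$ of degree at least $2$, there is a root $\eta$ of degree $1$ with $[e_\eta,f_\delta]\notin\fq$.

(3) Let $\fp=\fm\oplus\fr$ be the Levi decomposition. The algebra $\fv$ is the ideal of $\fu=\fr\oplus(\fu\cap\fm)$ generated by $e_\alpha\in\fm$. By the Poincar\'e--Birkhoff--Witt theorem, $\fv\subset\fm+[\fr,\fv]$. This gives the decomposition of $\delta$, and then $[e_\eta,f_\delta]\notin\fp$. As $(\g/\fp)^\fv$ is $T$-stable, its description follows. Finally, if $\zeta\in\Psi$ has degree $0$, then $\Supp(\zeta)\cup I$ is connected and $\alpha\notin\Supp(\zeta)$. So some $\gamma\in I\setminus\Supp(\zeta)$ is adjacent to $\Supp(\zeta)$.
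\end{proof}

When $\Sigma=\{\alpha\}$, we say that $x\in\g_{-1}$ is \emph{in normal form} if $x=f_\alpha+x'$, where $x'$ is a combination of vectors $f_\delta$ with $\delta-\alpha\notin\Phi\cup\{0\}$. In that case $[e_\alpha,x]=h_\alpha$.

\begin{lemma}\label{lem: normal form}
Let $\Sigma=\{\alpha\}$. Every nonzero $x\in\g_{-1}$ is conjugate under $S_{\Delta\setminus\{\alpha\}}$ to a multiple of an element in normal form. In particular, $[x,[x,\g_1]]\neq0$.
\end{lemma}

\begin{proof}
Every root of degree $1$ is reached from $\alpha$ by a chain of roots, adding one simple root of $L$ at a time. So every nonzero $L$-submodule of $\g_{-1}$ contains $f_\alpha$. The center of $L$ acts on $\g_{-1}$ by scalars, hence some $S_{\Delta\setminus\{\alpha\}}$-conjugate of $x$ has a nonzero coefficient on $f_\alpha$.

Now run through the positive roots $\zeta$ of $L$ with $\alpha+\zeta\in\Phi$, by increasing height. A suitable $u_{-\zeta}(t)$ kills the coefficient of $f_{\alpha+\zeta}$. It changes no other coefficient whose root has height at most that of $\alpha+\zeta$. At the end $x$ has the required form, and $[x,[x,e_\alpha]]$ has a nonzero coefficient on $f_\alpha$.
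\end{proof}

\subsection{Degeneration and rigidity}

\begin{lemma}\label{lem: cocycle}
Let $\Sigma=\{\alpha\}$, and let $I\subsetneq\Delta$ be connected, with $\alpha\in I$ and $|I|\geq2$. Put $\fp=\fp_{I\cup I^\perp}$. Let $\h^0$ be a $T$-stable subalgebra with $\fs_I+\fv\subset\h^0\subset\fp$. Then every $1$-cocycle $c\colon\h^0\to\g/\fp$ vanishing on $\fv$ is of the form $z\mapsto[z,\xi]\bmod\fp$, with $\xi\in\fl$.
\end{lemma}

\begin{proof}
We may assume that $c$ is a $T$-eigenvector, of weight $\mu$. For $\gamma\in\Phi_I$, the cocycle identity gives $\pair{\mu}{\gamma}\,c(z)=z\cdot c(h_\gamma)$. If some $\pair{\mu}{\gamma}$ is nonzero in $\K$, then $c$ is the coboundary of an element of $(\g/\fp)^\fv$, and Lemma~\ref{lem: roots}(3) concludes. So we assume that
\begin{equation}\label{eq: congruence}
\pair{\mu}{\gamma}\equiv0\pmod p\quad\text{for all }\gamma\in\Phi_I,
\end{equation}
and we show that $c=0$.

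Let $\gamma\in\Phi_I$ have positive degree, and suppose that $c(f_\gamma)\neq0$. After rescaling, $c(f_\gamma)=f_\delta$ with $\delta\in\Psi$ and $\mu=\gamma-\delta$. The rank of $G$ is at least $3$, so all Cartan integers lie in $[-2,2]$. By \eqref{eq: congruence}, either $\pair{\delta}{\gamma}=2$, or $p=3$ and $\pair{\delta}{\gamma}=-1$. Since $|I|\geq2$, there is $\gamma_1\in\Phi_I\setminus\{\gamma\}$ with $\pair{\gamma_1}{\gamma}>0$. Then $\gamma_2=\gamma-\gamma_1$ lies in $\Phi_I$.

\smallskip\noindent
\textbf{Case 1:} $\pair{\delta}{\gamma}=2$. As $c(e_\gamma)=0$, the map $c$ commutes with $\ad e_\gamma$. Hence $(\ad e_\gamma)^2f_\delta=c(-2e_\gamma)=0$ in $\g/\fp$. This is false, since $\delta-\gamma$ and $\delta-2\gamma$ belong to $\Psi$.

\smallskip\noindent
\textbf{Case 2:} $\pair{\delta}{\gamma}=-1$ and $\gamma$ is long. Then $\pair{\gamma_i}{\gamma}=1$ for $i=1,2$, so the weight $\mu-\gamma_i$ of $c(f_{\gamma_i})$ has pairing $2$ with $\gamma^\vee$. The only root with this property is $\gamma$, which is not a weight of $\g/\fp$. So $c$ kills $f_{\gamma_1}$ and $f_{\gamma_2}$, hence also $f_\gamma$, a contradiction.

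\smallskip\noindent
\textbf{Case 3:} $\pair{\delta}{\gamma}=-1$ and $\gamma$ is short. Then $\delta$ is short as well. For $\nu\in\Phi_I\setminus\{\pm\gamma\}$, the integers $\pair{\gamma}{\nu}$ and $\pair{\delta}{\nu}$ lie in $\{0,\pm1\}$, so they are equal by \eqref{eq: congruence}. Thus $\mu$ is orthogonal to $\gamma_1$ and $\gamma_2$, which contradicts $\pair{\mu}{\gamma}=3$.

\smallskip
Therefore $c$ vanishes on $e_\gamma$ and $f_\gamma$ for all $\gamma\in\Phi_I$ of positive degree. The subalgebra generated by these vectors is an ideal of $\fs_I$, so it equals $\fs_I$. It follows that $c$ commutes with the actions of $\fs_I$ and $\fv$. Since $\h^0=\fs_I+(\h^0\cap\fq)$ and $[\fv,\fq]\subset\fv$, the image of $c$ is an $\fs_I$-submodule of $\g/\fp$ killed by $\fv$. Its annihilator in $\fs_I$ is an ideal containing $e_\alpha$, so it is $\fs_I$. By the last assertion of Lemma~\ref{lem: roots}(3), the image of $c$ is zero.
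\end{proof}

\begin{lemma}\label{lem: codim two}
Let $\Sigma=\{\alpha\}$, and let $\h\subsetneq\g$ be a subalgebra containing $\fv$, with $\dim\h/(\h\cap\fq)\geq2$. Then $\h$ lies in the Lie algebra of a proper smooth parabolic subgroup.
\end{lemma}

\begin{proof}
The lowest-degree components of the elements of $\h$ span a graded subalgebra, which is a limit of $\lambda$-conjugates of $\h$ in the Grassmannian. By Borel's fixed point theorem, the closure of its $L$-orbit contains a point $\h^0$ fixed by $B\cap L$. This is a subalgebra containing $\fv$, lying in the closure of $L\cdot\h$, and
\[
\dim\h^0=\dim\h,\qquad \dim\h^0/(\h^0\cap\fq)=\dim\h/(\h\cap\fq)\geq2.
\]
As $\h^0$ is stable under $T$ and $\fb$, we have $\h^0+\fb=\fp_J$ for some $J\ni\alpha$, and $\h^0$ is an ideal of $\fp_J$. Let $I$ be the connected component of $\alpha$ in $J$. Then $\fs_I\subset\h^0$ by Lemma~\ref{lem: roots}(1). The displayed relations force $I\neq\Delta$ and $|I|\geq2$. So Lemma~\ref{lem: cocycle} applies, with $\fp=\fp_{I\cup I^\perp}\neq\g$.

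Choose a $\K[[t]]$-point $\tilde\h$ of the Grassmannian with special fiber $\h^0$ and generic fiber in the orbit $L\cdot\h$. It is a subalgebra of $\g[[t]]$ containing $\fv[[t]]$, and
\[
\tilde\h\subset\fp[[t]]+t^n\g[[t]]
\]
holds for $n=1$. Suppose that it holds for some $n\geq1$. Taking the coefficient of $t^n$ modulo $\fp$ defines a cocycle $\h^0=\tilde\h/t\tilde\h\to\g/\fp$ which vanishes on $\fv$. By Lemma~\ref{lem: cocycle}, it equals $[\,\cdot\,,\xi]$ for some $\xi\in\fl$. As $L$ is smooth, there is $g_n\in L(\K[[t]])$ with $g_n\equiv1+t^n\xi$ modulo $t^{n+1}$. Then $\Ad(g_n)\tilde\h$ satisfies the inclusion for $n+1$.

The products $g_n\cdots g_1$ converge, so an $L(\K[[t]])$-conjugate of $\tilde\h$ lies in $\fp[[t]]$. The closed subscheme $\{g\in L\mid\Ad(g)\h\subset\fp\}$ therefore has a point over a field extension of $\K$, hence over $\K$.
\end{proof}

\subsection{The codimension one case}
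Here $\Sigma=\{\alpha\}$, and $\h\subsetneq\g$ is a subalgebra containing $\fv$, with $\dim\h/(\h\cap\fq)=1$. The nilpotent action of $\fv$ kills the line $(\h+\fq)/\fq$. By Lemma~\ref{lem: roots}(2), we can write
\[
\h=(\h\cap\fq)\oplus\K Y,\qquad Y=x+x_0,\quad x\in\g_{-1},\ x_0\in\g_0.
\]
With $\h_0=\h\cap\g_0$, we have
\begin{equation}\label{eq: inner}
[x,\g_1]\subset\h_0,\qquad[\h_0,x]\subset\K x.
\end{equation}

\begin{lemma}\label{lem: table}
Assume that $x=f_\alpha+x'$ is in normal form. Then $h_\alpha\in\h$. If $f_\delta$ occurs in $x'$, then $p=3$, $\pair{\delta}{\alpha}=-1$, and $(G,\alpha,\delta)$ appears in the table
\[
\begin{array}{c|c|c}
G&\alpha&\delta\\ \hline
C_n&\varepsilon_m-\varepsilon_{m+1}\quad(1<m<n)&\varepsilon_i+\varepsilon_{m+1}\quad(i<m)\\
F_4&\alpha_3&\alpha_2+\alpha_3+\alpha_4,\quad\alpha_1+\alpha_2+\alpha_3+\alpha_4\\
F_4&\alpha_4&\alpha_1+2\alpha_2+3\alpha_3+\alpha_4
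\end{array}
\]
In particular, $\Supp(\delta)$ contains all neighbors of $\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq: inner}, $h_\alpha=[e_\alpha,x]$ lies in $\h_0$ and has $x$ as an eigenvector. So $\pair{\delta}{\alpha}\equiv2\pmod p$. Also $\pair{\delta}{\alpha}\leq0$, by the normal form. The value $-3$ requires type $G_2$ with $\alpha$ short. But then the roots of degree $1$ are $\alpha_1$ and $\alpha_1+\alpha_2$, and $x'=0$. Hence $p=3$ and $\pair{\delta}{\alpha}=-1$.

Suppose that $\alpha$ is long. Lemma~\ref{lem: roots}(3) with $I=\{\alpha\}$ gives $\delta=\eta+\zeta$, with $\deg\eta=1$, $\deg\zeta=0$ and $\pair{\zeta}{\alpha}=-1$. Then $\eta$ is orthogonal to the long root $\alpha$, so $[e_\eta,f_\alpha]=0$. Thus $z=[e_\eta,x]=[e_\eta,x']$ is a nonzero element of $\h_0$, of weight $1$ for the cocharacter $\alpha^\vee$. The component of weight $-1$ of $[z,x]$ is $[z,f_\alpha]\neq0$. Since $x$ only has components of weights $-2$ and $1$, this contradicts \eqref{eq: inner}.

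So $\alpha$ is short. Type $B_n$ is excluded because $\pair{\delta}{\alpha}$ is odd. In types $C_n$ and $F_4$, the table lists all roots of degree $1$ with $\pair{\delta}{\alpha}=-1$.
\end{proof}

\begin{lemma}\label{lem: codim one}
Either $\h$ is as in Proposition~\ref{prop: key}\,{\rm(2)}, or, after conjugation by $L$, one can choose $Y\in\fp_J$ for some $J\subsetneq\Delta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: normal form}, we may assume that $x=f_\alpha+x'$ is in normal form.

\smallskip\noindent
\textbf{Case 1:} $x'\neq0$. The group $S_{\{\alpha\}^\perp}$ fixes $f_\alpha$. In each row of the table, it acts transitively on the lines in the span of the $f_\delta$. Using also $T$, we may assume that $x=f_\alpha+f_\delta$, where $\delta=\varepsilon_{m-1}+\varepsilon_{m+1}$ in the first row and $\delta=\alpha_2+\alpha_3+\alpha_4$ in the second.

In the first row we must have $m=n-1$. Otherwise, for $\eta=\varepsilon_m+\varepsilon_{m+2}$, the element $[x,[x,e_\eta]]$ is a nonzero vector of weight $\varepsilon_{m+2}-\varepsilon_{m-1}$, contrary to \eqref{eq: inner}.

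The algebra $\h$ contains $h_\alpha$ and $h_\delta=[e_\delta,x]$, and both act on $x$ with eigenvalue $1$. We may therefore replace $Y$ by its component in their joint eigenspace for $(1,1)$. The roots $\alpha$, $\delta$ and $\alpha+\delta$ are short, of nonzero degree. So the pairings of a root of degree $0$ with $\alpha^\vee$, $\delta^\vee$ and $\alpha^\vee+\delta^\vee$ lie either all in $\{0,\pm1\}$ or all in $\{0,\pm2\}$. The first two cannot both be congruent to $1$ modulo $3$. Hence $x_0=0$ and $Y=f_\alpha+f_\delta$.

If $\Supp(\delta)\neq\Delta$, we take $J=\Supp(\delta)$. Otherwise $(G,\alpha)$ is $(C_3,\alpha_2)$ or $(F_4,\alpha_4)$. Then $Q=Q_*$ and $Y=X$, and $\h\subset\fe$ by \eqref{eq: inner}.

\smallskip\noindent
\textbf{Case 2:} $x=f_\alpha$. Let $Q'=P_{\{\alpha\}^\perp}\subset Q$, with unipotent radical $V'$. The roots of $V'$ of degree $0$ are the positive roots $\zeta$ of $L$ with $\pair{\zeta}{\alpha}<0$. For these, $e_\zeta\in\K[f_\alpha,e_{\alpha+\zeta}]$ and $[f_\zeta,f_\alpha]\neq0$. So \eqref{eq: inner} gives
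\[
\fv'\subset\h,\qquad\h\cap\fq\subset\fq'.
\]
Replace $Y$ by its component in the eigenspace of $\ad h_\alpha$ for $-2$, and subtract an element of $\fv'$. We obtain $Y=f_\alpha+w$, where $w$ is a combination of vectors $f_\zeta$, with $\zeta$ a positive root of $L$ and $\pair{\zeta}{\alpha}\equiv2\pmod p$. By Lemma~\ref{lem: roots}(2) applied to $Q'$, each of these $\zeta$ involves exactly one neighbor of $\alpha$, with coefficient $1$.

If $w=0$, we take $J=\{\alpha\}$. Here $J\neq\Delta$, because $\h\neq\g$.

Otherwise, let $\beta$ be a neighbor of $\alpha$ involved in $w$. Let $C$ be its connected component in $\Delta\setminus\{\alpha\}$, and let $w_C$ be the part of $w$ in $\fs_C$. The group $S_{C\setminus\{\beta\}}\subset L\cap Q'$ fixes $Y-w_C$. By Lemma~\ref{lem: normal form} applied to $S_C$, we may thus assume that $w_C$ is a multiple of an element in normal form with respect to $\beta$.

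Now $\h$ contains the Lie algebra of $R_u(P^\beta)$, and $\h\cap\Lie(P^\beta)=\h\cap\fq'$ has codimension $1$ in $\h$. So Lemma~\ref{lem: table} applies with $\beta$ and $w_C$ in place of $\alpha$ and $x$. No root occurring in $w_C$ involves the neighbor $\alpha$ of $\beta$. Hence $w_C=cf_\beta$ with $c\neq0$, and $h_\beta\in\h$.

Since $\h=(\h\cap\fq')\oplus\K Y$ and $Y$ has no component in $\fq'$, the vector $Y$ is an eigenvector of $\ad h_\beta$, with eigenvalue $-2$. As $h_\beta$ commutes with $w-w_C$, we get
\[
Y=f_\alpha+cf_\beta,\qquad\pair{\alpha}{\beta}\equiv\pair{\beta}{\alpha}\equiv2\pmod p.
\]
One of these Cartan integers is $-1$. So $p=3$, and both equal $-1$. If $\Delta\neq\{\alpha,\beta\}$, we take $J=\{\alpha,\beta\}$. Otherwise $G=\SL_3$ and $\h=\fb\oplus\K Y$, which is $T$-conjugate to $\fe$.
\end{proof}

\subsection{Passing to the normalizer}

\begin{proof}[Proof of Proposition~\ref{prop: key}]
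We first treat the case $\Sigma=\{\alpha\}$, by induction on the rank. Put $N=N_G(\h)$. Its Lie algebra is the normalizer of $\h$ in $\g$.

\smallskip\noindent
\textbf{Step 1.} \emph{If $\h\subset\fq$, then $N^\circ\subset Q$.}

Here $\h$ is graded, so $\lambda$ normalizes $N$. If $\Lie(N)\not\subset\fq$, then $\Lie(N)$ contains a nonzero $x\in\g_{-1}$, by Lemma~\ref{lem: roots}(2). We get $[x,[x,\g_1]]\subset\h\cap\g_{-1}=0$, contrary to Lemma~\ref{lem: normal form}. Hence $N\cap V^-$ has zero Lie algebra, and \ref{F2} concludes.

\smallskip\noindent
\textbf{Step 2.} \emph{If $\h\not\subset\fq$ and $\h$ lies in the Lie algebra of a proper smooth parabolic subgroup, then {\rm(1)} holds.}

By Lemma~\ref{lem: Frattini}, an $L$-conjugate of $\h$ lies in some $\fp_J\neq\g$, and necessarily $\alpha\in J$. So we may assume that $\h\subset\fp$, where $P=P_{I\cup I^\perp}$ and $I\subsetneq\Delta$ is connected and contains $\alpha$. We choose the conjugate and $I$ with $|I|$ minimal. Let $M$ be the Levi subgroup of $P$, let $\bar\h$ be the image of $\h$ in $\fm$, and put $\h'=\bar\h\cap\fs_I\supset\fv\cap\fs_I$.

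Write $M=S_I\cdot D$, with $D$ smooth, connected and centralizing $S_I$. Since $\h'$ is an ideal of $\bar\h$, the algebra $\bar\h$ lies in the Lie algebra of $N_M(\h')^\circ=N_{S_I}(\h')^\circ\cdot D$. By minimality of $I$, the group $N_{S_I}(\h')^\circ$ lies in no proper smooth parabolic subgroup of $S_I$. By induction, either $\h'=\fs_I$, or $\h'$ is as in (2) for the group $S_I$. In the latter case $I$ has type $A_2$ or $C_3$, and after conjugation by $L\cap S_I$ we may take $g=1$.

Let $\zeta\in\Psi$ have degree $0$, in the notation of Lemma~\ref{lem: roots}(3). We claim that $\zeta$ does not vanish on $\h'\cap\Lie(T)$. If $\h'=\fs_I$ or $I$ has type $A_2$, then $\h'$ contains all $h_\gamma$ with $\gamma\in I$, and that lemma applies. In the remaining case, $\h'$ contains $h_\theta$, where $\theta$ is the highest short root of $\Phi_I$. This root is orthogonal to all roots of $I\cup I^\perp$ except $\alpha$, and it pairs negatively with the simple roots outside $I\cup I^\perp$. So $\pair{\zeta}{\theta}<0$, which proves the claim.

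It follows that $(\g/\fp)^\h=0$. Indeed, an invariant vector is a combination of the $f_\zeta$ above. Its lowest component for the grading attached to $P$ is killed by $\bar\h$, so this component vanishes by the claim.

Let $Z\subset G/P$ be the closed subscheme of points $gP$ with $\Ad(g^{-1})\h\subset\fp$. It is stable under $N$, and its tangent space at the base point is $(\g/\fp)^\h=0$. So the base point is a reduced isolated point of $Z$. It is therefore fixed by $N^\circ$, that is, $N^\circ\subset P$.

\smallskip\noindent
\textbf{Step 3.} \emph{Conclusion for $\Sigma=\{\alpha\}$.}

By Steps 1 and 2 and Lemma~\ref{lem: codim two}, we may assume that $\h=(\h\cap\fq)\oplus\K Y$. By Lemma~\ref{lem: codim one}, we may assume that $Y\in\fp_J\neq\g$. Since $\h\cap\fq$ normalizes $\fv$, the ideal of $\h$ generated by $\fv$ is
\[
\h_1=\sum_{j\geq0}(\ad Y)^j\fv\subset\fp_J.
\]
It is not contained in $\fq$, by Lemma~\ref{lem: normal form}. Step 2 applied to $\h_1$ shows that $N_G(\h_1)^\circ$ lies in a proper smooth parabolic subgroup. The Lie algebra of that subgroup contains $\h$, so Step 2 applies to $\h$.

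\smallskip\noindent
\textbf{Step 4.} \emph{Arbitrary $\Sigma$.}

Suppose that (1) fails. Applying the above to each $P^\alpha$ with $\alpha\in\Sigma$, we get $p=3$, one of the three types, and $\Sigma\subset\Sigma_*$. The only case with $|\Sigma|>1$ is $G=\SL_3$ and $Q=B$. There, $\fu+\K X\subset\Ad(g)\h\subset\fe$ for some $g\in P^{\alpha_1}(\K)$. So $\Ad(g)\fu\subset\fe\cap\Lie(P^{\alpha_1})=\fb$, which gives $g\in B(\K)$. As $U$ normalizes $\Ad(g)\h$, we can take $g\in T(\K)$.
\end{proof}

\subsection{Type \texorpdfstring{$G_2$}{G2} in characteristic \texorpdfstring{$3$}{3}}\label{sec: G2}
Let $p=3$ and let $G$ be of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. The kernel of the very special isogeny \cite[Section~7.1]{CGP} is a normal subgroup of $G$ contained in ${}_1G$. Its Lie algebra $\fk$ has the basis
\[
e_{2\alpha+\beta},\quad e_{\alpha+\beta},\quad e_\alpha,\quad h_\alpha,\quad f_\alpha,\quad f_{\alpha+\beta},\quad f_{2\alpha+\beta}.
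\]
It is the simple $G$-module of dimension $7$, and carries a nondegenerate invariant symmetric form. Let $W_j$ be the span of the first $j$ basis vectors, so that $W_j^\perp=W_{7-j}$.

\begin{proposition}\label{prop: G2}
Let $\h$ be a subalgebra of $\g$ containing $\fv$ but not $\fk$. Then $N_G(\h)$ lies in a proper smooth parabolic subgroup.
\end{proposition}

\begin{proof}
If $\delta$ and $\gamma+\delta$ are short roots and $\gamma$ is a root, then $[e_\gamma,e_\delta]\neq0$, since the structure constant is $\pm1$ or $\pm2$. It follows that the stabilizers of $W_1$ and $W_2$ in $\g$ are $\Lie(P^\alpha)$ and $\Lie(P^\beta)$. So their stabilizers in $G$ are the smooth groups $P^\alpha$ and $P^\beta$. Moreover, $[W_3,W_3]=W_1$ and $W_4^\perp=W_3$. Thus it suffices to show that $N_G(\h)$ stabilizes a conjugate of one of $W_1,\dots,W_4$.

Put $W=\h\cap\fk$. Both $W$ and $W^\perp\neq0$ are stable under $N_G(\h)$ and under $\fv$. We may assume that $|\Sigma|=1$.

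Let $\Sigma=\{\alpha\}$. Then $W_3\subset W$, so $W^\perp\subset W_4$. If $W^\perp\not\subset W_3$, then taking brackets with $W_3\subset\fv$ gives $W^\perp=W_4$. Otherwise $W_1=W_3^{\fv}\subset W^\perp\subset W_3$. As $L$ is transitive on the lines of $W_3/W_1$, we are done.

Let $\Sigma=\{\beta\}$. Then $W_2\subset W$, so $W^\perp\subset W_5$. If $W^\perp\subset W_2$, it is $L$-conjugate to $W_1$ or $W_2$. Otherwise $W^\perp\supset[\fv,y]$ for some nonzero $y=c_1e_\alpha+c_2h_\alpha+c_3f_\alpha$. The coefficients on $e_{\alpha+\beta}$ of $[e_\beta,y]$, $[e_{\alpha+\beta},y]$ and $[e_{2\alpha+\beta},y]$ are nonzero multiples of $c_1$, $c_2$ and $c_3$. So the subspace $[\fv,y]$ of $W_2$ is not contained in $W_1$. This applies to all $L$-conjugates of $y$, hence $[\fv,y]=W_2$. Now $W\cap W^\perp$ is totally isotropic and contains $W_2$. Since $L$ is transitive on the isotropic lines of $W_5/W_2$, this space is $L$-conjugate to $W_2$ or $W_3$.
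\end{proof}

\section{Subgroups containing \texorpdfstring{$V$}{V} and classification for \texorpdfstring{$p\geq3$}{p>2}}\label{sec: main}

Now $G$ is any connected reductive group. We consider the condition
\begin{equation}\label{eq: bad}
p=3\ \text{ and some root of $\Sigma$ belongs to a subdiagram of type $A_2$.}\tag{$*$}
\end{equation}
It holds in case (2) of Proposition~\ref{prop: key}.

\subsection{The connected case}

\begin{proposition}\label{prop: connected}
Assume that $p\geq3$. Let $V\subset N\subset H$ be connected subgroups of $G$, with $N$ normal in $H$. Then there is a quasi-parabolic subgroup $E\supset H$ such that $E=N\cdot(E\cap Q)$. If \eqref{eq: bad} fails, then $E$ can be taken parabolic.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. Consider a homomorphism $\rho\colon P_0\to G'$ of one of the following two kinds:
\begin{enumerate}[label=\rm{(\alph*)}]
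\item $P_0=G$, and $\rho$ is the quotient by a normal subgroup of $G$ contained in $N$;
\item $P_0$ is a smooth parabolic subgroup containing $H$, and $\rho$ is the quotient by $R_u(P_0)$.
\end{enumerate}
In case (b) we may assume that $P_0\supset B$, by Lemma~\ref{lem: Frattini}, so that $\ker\rho\subset Q$. In both cases $G'$ is reductive, and $Q'=\rho(P_0\cap Q)$ is a smooth parabolic subgroup with unipotent radical $\rho(V)$. If \eqref{eq: bad} holds for $(G',Q')$, it holds for $(G,Q)$, because an isogeny in characteristic $3$ preserves the Dynkin diagram outside the factors of type $G_2$.

If $E'$ satisfies the conclusion for $\rho(N)\subset\rho(H)$, then $\rho^{-1}(E')$ satisfies it for $N\subset H$, since $\ker\rho$ lies in $N$ or in $Q$. By (a), we may thus assume that $N$ contains no nontrivial normal subgroup of $G$. By (b) and induction, we may then assume that $H$ lies in no proper smooth parabolic subgroup.

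Let $\tilde G_1,\dots,\tilde G_s$ be the simply connected covers of the simple factors of $G$ whose diagram meets $\Sigma$. Let $G_i$ be their adjoint groups, and $\pi\colon G\to\prod G_i$ the projection. Then $\ker\pi\subset Q$. Let $N_i$ be the preimage of $N$ in $\tilde G_i$. Its Lie algebra $\h_i$ is stable under $H$, and it contains the root vectors of $\tilde G_i$ of positive degree.

By \ref{F1} and the assumption on $N$, we have $\h_i\neq\Lie(\tilde G_i)$. For the same reason, $\h_i\not\supset\fk$ if $p=3$ and $G_i$ has type $G_2$. By the assumption on the connected group $H$, the group $N_{\tilde G_i}(\h_i)^\circ$ lies in no proper smooth parabolic subgroup. Propositions~\ref{prop: key} and~\ref{prop: G2} show that each $\h_i$ is as in Proposition~\ref{prop: key}(2). In particular, $s=0$ unless \eqref{eq: bad} holds.

After conjugation by $L$, Lemma~\ref{lem: exotic normalizer} gives
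\[
H\subset E:=\pi^{-1}(E_1\times\dots\times E_s),
\]
where $E_i$ is the image of $E_*\subset\tilde G_i$. In each factor, $A\subset N_i$ by \ref{F1}, the group $Q_*$ maps into $Q$, and $E_*=A\cdot(E_*\cap Q_*)$. Hence $E=N\cdot(E\cap Q)$.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{th: structure}
Assume that $p\geq3$. Let $H$ be a subgroup of $G$ containing $V$, and put $N=V^H$ and $E=N_G(N)$. Then $E$ is quasi-parabolic, and it is parabolic if \eqref{eq: bad} fails. Moreover,
\[
N=V^E,\qquad E=N\cdot(E\cap L),\qquad H=N\cdot(H\cap L).
\]
\end{theorem}

\begin{proof}
Proposition~\ref{prop: connected}, applied to $N\subset E^\circ$, gives a quasi-parabolic subgroup $E'\supset E^\circ\supset H^\circ$ with $E'=N\cdot(E'\cap Q)$. It is parabolic if \eqref{eq: bad} fails. By Lemma~\ref{lem: closure},
\[
V^{E'}=V^N\subset N=V^{H^\circ}\subset V^{E'}.
\]
So $N=V^{E'}$ is normal in $E'$, and $E^\circ\subset E'\subset E$. Since $V\subset N\subset H\subset E$, all assertions will follow once we know that $E(\K)\subset E'(\K)$.

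Write $E'=\pi^{-1}(\prod E_i)$, with $\pi\colon P\to\prod G_i$ as in Definition~\ref{def: quasi}. Each $E_i$ contains the unipotent radical of a smooth parabolic subgroup $Q_i\subset G_i$, conjugate to the image of $Q_*$. The group $Q'=\pi^{-1}(\prod Q_i)_\red$ is a smooth parabolic subgroup of $G$ whose unipotent radical lies in $E'$. Lemma~\ref{lem: Frattini}(2), applied to $Q'$, gives $E=E^\circ\cdot(E\cap Q')\subset P$.

Any $g\in E(\K)$ normalizes $E^\circ=E'^\circ$, so the $i$-th component of $\pi(g)$ normalizes $E_i^\circ$. Up to conjugacy, the preimage of $E_i^\circ$ in the simply connected cover is open in $E_*=N_{\tilde G_i}(\fe)$, and hence has Lie algebra $\fe$. So this component of $\pi(g)$ lies in $E_i$, and $g\in E'(\K)$.
\end{proof}

\begin{theorem}\label{th: radical}
Let $p$ be arbitrary and $Q\neq G$. Every subgroup of $G$ containing $V$ is normalized by $\Rad(Q)$ if and only if $p\geq3$ and \eqref{eq: bad} fails.
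\end{theorem}

\begin{proof}
Assume that $p\geq3$ and that \eqref{eq: bad} fails. Let $H\supset V$, with $N$ and $E$ as in Theorem~\ref{th: structure}. The parabolic subgroup $E$ contains a Borel subgroup of $Q$, hence it contains $\Rad(Q)$. Now $\Rad(Q)$ is generated by $V$ and the central torus of $L$, and $E/N$ is a quotient of $E\cap L$. So $\Rad(Q)$ has central image in $E/N$. As $N\subset H\subset E$, it normalizes $H$.

Assume that \eqref{eq: bad} holds. Let $J=\{\alpha,\beta\}$ be of type $A_2$, with $\alpha\in\Sigma$. Let $H$ be the preimage under $P_J\to\PGL_3$ of the image of $E_*$. Then $H\supset U\supset V$. The central torus of $L$ contains an element $t$ with $\alpha(t)\neq\beta(t)$. It does not stabilize $\fe$, so it does not normalize $H$.

Finally, let $p=2$ and $\alpha\in\Sigma$. We use the image in $\PGL_2$ of Knop's example \cite{Knop}. The classes of $E_{12}$ and $E_{11}+E_{21}$ span a restricted subalgebra of $\mathfrak{pgl}_2$. It is stable under the upper unipotent subgroup $U'$, but not under the diagonal torus. The product of $U'$ with the subgroup given by \ref{F1} is a group with this Lie algebra. Its preimage under $P_{\{\alpha\}}\to\PGL_2$ contains $U$ and is not normalized by $\lambda$.
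\end{proof}

Take $Q=B$, with $G$ not a torus. By Lemma~\ref{lem: Frattini}(1), the theorem says that all horospherical subgroups are strongly horospherical exactly when $p\geq5$, or $p=3$ and every simple factor has type $A_1$, $B_2$ or $G_2$.

\begin{remark}
In Theorem~\ref{th: radical}, one cannot replace $V$ by any proper subgroup $W\subsetneq V$. Let $V_j$ be generated by the $U_\gamma$ with $\deg\gamma\geq j$, and take $j\geq1$ maximal with $V_j\not\subset W$. An element $u\in V_j(\K)\setminus W(\K)$ has finite order and normalizes $W$. The subgroup $\langle u\rangle W$ of $V$ is disconnected, so by \ref{F2} it is not normalized by $\lambda$.
\end{remark}

\begin{remark}\label{rk: fields}
Let $G$, $Q$, $L$ and $H\supset V$ be defined over an arbitrary field $k$ of characteristic $p\geq3$. The group $V^H$ is generated by the conjugation morphism $H\times V\to G$, so its formation commutes with field extensions, as does that of normalizers. Hence Theorem~\ref{th: structure} and the ``if'' part of Theorem~\ref{th: radical} hold over $k$, with \eqref{eq: bad} and quasi-parabolicity read over $\bar k$. This covers isotropic groups having no Borel subgroup over $k$. For $p\geq5$, the parabolic $k$-subgroups are described in \cite{BMS}.
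\end{remark}

\subsection{Classification}\label{sec: classification}
By Theorem~\ref{th: structure}, for $p\geq3$ the subgroups containing $V$ are exactly the subgroups $H$ with $V^E\subset H\subset E$, where $E$ runs over the quasi-parabolic subgroups containing $V$. We now make this explicit.

For $p\geq5$ and $r\colon\Delta\to\N\cup\{\infty\}$, let $N_r$ be the subgroup generated by $V$ and the groups $P_r\cap U_{-\gamma}$ with $\deg\gamma>0$.

\begin{corollary}\label{cor: classification}
Assume that $p\geq5$.
\begin{enumerate}
\item We have $N_r=V^{P_r}$. Moreover, $N_G(N_r)=P_r$ if and only if $r$ is admissible, and then $\Gamma_r=P_r/N_r$ is smooth and connected.
\item Taking preimages in $P_r$ gives a bijection from the pairs consisting of an admissible $r$ and a conjugacy class of subgroups of $\Gamma_r$, onto the conjugacy classes of subgroups of $G$ containing a conjugate of $V$.
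\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the definition of $P_r$, the group $P_r\cap V^-$ is the product of its intersections with the root subgroups. By Theorem~\ref{th: structure}, $\lambda$ is central in $P_r/V^{P_r}$. Since $\lambda^{-1}$ contracts $P_r\cap V^-$, we get $N_r\subset V^{P_r}$. Conversely, $N_r$ is normalized by $P_r\cap V^-$, $P_r\cap L$ and $V$, and these generate $P_r$ by \ref{F2}. So $N_r=V^{P_r}$.

It follows that, for $r'\geq r$, the group $P_{r'}$ normalizes $N_r$ if and only if $\varphi_{r'}=\varphi_r$ on the roots of positive degree. Hence $N_G(N_r)=P_r$ if and only if raising any single finite value $r(\beta)$ changes $\varphi_r$ on such a root. This means that $\beta$ is the unique minimum of $r$ on the support of a root of positive degree. Supports are connected, and the sum of the vertices of a path is a root, so this is admissibility.

Let $r$ be admissible, and write $N_r\cdot(P_r)_\red=P_{r''}$, with $r''\leq r$. The two functions are infinite at the same roots. If $r(\beta)<\infty$, let $\gamma$ be the sum of the vertices of a path given by admissibility. Then $r''(\beta)\geq\varphi_{r''}(\gamma)=\varphi_r(\gamma)=r(\beta)$. So $r''=r$, and $\Gamma_r$ is a quotient of $(P_r)_\red$.

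(2) Surjectivity follows from (1), Theorem~\ref{th: structure} and Lemma~\ref{lem: Frattini}(1). For injectivity, let $N_r\subset H\subset P_r$ and $N_{r'}\subset H'\subset P_{r'}$ be conjugate, with $r$ and $r'$ admissible. Since $P_r=N_r\cdot(P_r\cap L)$, Lemma~\ref{lem: closure} gives $V^H=N_r$, and likewise $V^{H'}=N_{r'}$. By Lemma~\ref{lem: Frattini}(2), $H'=qHq^{-1}$ for some $q\in Q(\K)$. This element carries $N_r$ to $N_{r'}$, hence $P_r$ to $P_{r'}$. Both groups contain $B$, so $q\in P_r(\K)$ and $r=r'$.
\end{proof}

For $p=3$ and $J\subset\Delta$ of type $A_2$, $C_3$ or $F_4$, let $\pi_J$ be the projection of $P_{J\cup J^\perp}$ onto the adjoint group of $S_J$. Let $E^J$ be the preimage under $\pi_J$ of the image of $E_*$.

\begin{proposition}\label{prop: explicit}
Assume that $p=3$. Up to conjugacy, the quasi-parabolic subgroups of $G$ are the groups
\[
P\cap\bigcap_{i=1}^s(F^{m_i})^{-1}(E^{J_i}).
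\]
Here $P\supset B$ is parabolic, the $J_i$ are distinct connected components of $\{\alpha\in\Delta\mid U_{-\alpha}\subset P\}$ of type $A_2$, $C_3$ or $F_4$, and the integer $m_i\geq0$ is at least the height of $P\cap U_{-\beta}$ for every neighbor $\beta$ of $J_i$.
\end{proposition}

\begin{proof}
By \ref{F3}, the condition on $m_i$ means that $\pi_{J_i}\circ F^{m_i}$ is defined on $P$. The product of these maps is surjective, so the listed groups are quasi-parabolic.

Conversely, let $P\supset B$ be parabolic, and let $\pi$ be a surjection from $P$ onto an adjoint simple group of one of the three types. On $P_\red$, the map $\pi$ kills the radical and all simple factors of the Levi subgroup except one, say $S_J$, on which it is an isogeny. These types have no special isogeny for $p=3$. So, after a suitable identification of the target, $\pi=\pi_J\circ F^m$ on $P_\red$ for some $m\geq0$. It suffices to prove that this equality holds on $P$, since the exotic subgroup can then be put in standard position by $S_J(\K)$.

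Let $\gamma\in\Phi^+$, and let $G_\gamma$ be generated by $U_{\pm\gamma}$. By Theorem~\ref{th: structure} for $G_\gamma$, the quotient of $P\cap G_\gamma$ by the normal closure of $U_\gamma$ is diagonalizable. Thus any homomorphism on $P$ which kills $U_\gamma$ also kills $P\cap U_{-\gamma}$. This applies to $\pi$ for all $\gamma\in\Phi^+\setminus\Phi_J$.

Let $\beta\in\Delta\setminus J$ be adjacent to $\alpha\in J$, and let $n$ be the height of $P\cap U_{-\beta}$. If $x^{p^n}=0$, the torus component of $u_\beta(1)u_{-\beta}(x)$ in the big cell is $\beta^\vee(1+x)$, and its other two components lie in $\ker\pi$. So $\pi$ kills $\beta^\vee(\boldsymbol{\mu}_{p^n})$. Since $\pair{\alpha}{\beta}$ is prime to $3$, this forces $n\leq m$. Hence $\pi_J\circ F^m$ is defined on $P$. It agrees with $\pi$ on $P_\red$, and both maps kill $P\cap U_{-\gamma}$ for $\gamma\in\Phi^+\setminus\Phi_J$. By \ref{F3}, they agree on $P$.
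\end{proof}

\begin{example}\label{ex: p=2}
In characteristic $2$, no finite list can play the role of the three exotic subgroups. Let $G=\GL_{2n}$ with $n\geq2$, and let $Q$ be the stabilizer of the span of the first $n$ basis vectors. For $p=2$, the space
\[
\h=\left\{\begin{bmatrix}M&M'\\ cI_n&M\end{bmatrix}\ \middle|\ M,M'\in\mathfrak{gl}_n,\ c\in\K\right\}
\]
is a $V$-stable subalgebra containing $\fv$, and it acts irreducibly on $\K^{2n}$. Put $H=N_G(\h)\supset V$. Then $N_G(V^H)\supset H$ lies in no proper smooth parabolic subgroup. Nor does it contain ${}_1\!\SL_{2n}$. Indeed, $\fv$ generates $\mathfrak{sl}_{2n}$ as an ideal, so we would get $\mathfrak{sl}_{2n}\subset\Lie(V^H)\subset\Lie(H)$, and then $\mathfrak{sl}_{2n}\subset\h$, which is false.
\end{example}

\begin{thebibliography}{Mac23}

\bibitem[Bou68]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

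\bibitem[BMS26]{BMS} M. Brion, M. Maccan and S. Srimathy, \emph{Complete homogeneous varieties over a field}, arXiv:2610.21497.

\bibitem[Coh20]{Coh} A. M. Cohen, \emph{Inner ideals in Lie algebras and spherical buildings}, arXiv:2010.15897.

\bibitem[CGP15]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DG70]{DG} M. Demazure and P. Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem[Fau73]{Fau} J. R. Faulkner, \emph{On the geometry of inner ideals}, J. Algebra \textbf{26} (1973), 1--9.

\bibitem[Kno95]{Knop} F. Knop, \emph{Homogeneous varieties for semisimple groups of rank one}, Compositio Math. \textbf{98} (1995), 77--89.

\bibitem[Mac23]{Mac2} M. Maccan, \emph{Parabolic subgroups in characteristics two and three}, arXiv:2312.00415.

\bibitem[Mac26]{Mac1} M. Maccan, \emph{Projective homogeneous varieties of Picard rank one in small characteristic}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{27} (2026), 613--705.

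\bibitem[MT25]{MT} M. Maccan and R. Terpereau, \emph{Horospherical subgroups in positive characteristic}, arXiv:2509.15003.

\bibitem[Pas08]{Pas08} B. Pasquier, \emph{Vari\'et\'es horosph\'eriques de Fano}, Bull. Soc. Math. France \textbf{136} (2008), 195--225.

\bibitem[Pre15]{Pre} A. Premet, \emph{A modular analogue of Morozov's theorem on maximal subalgebras of simple Lie algebras}, arXiv:1512.05614.

\bibitem[Pur18]{Pur} T. Purslow, \emph{Maximal subalgebras of the exceptional Lie algebras in low characteristic}, arXiv:1803.06357.

\bibitem[Ric67]{Ric} R. W. Richardson, \emph{A rigidity theorem for subalgebras of Lie and associative algebras}, Illinois J. Math. \textbf{11} (1967), 92--110.

\bibitem[SS18]{SS} A. Stavrova and A. Stepanov, \emph{Normal structure of isotropic reductive groups over rings}, arXiv:1801.08748.

\bibitem[Tim10]{Tim} F. G. Timmesfeld, \emph{Subgroups of Lie type groups containing a unipotent radical}, J. Algebra \textbf{323} (2010).

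\bibitem[Wen93]{Wen} C. Wenzel, \emph{Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field}, Trans. Amer. Math. Soc. \textbf{337} (1993), 211--218.

\end{thebibliography}

\end{document}
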